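\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Ore's theorem on tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the Frobenius subalgebras of a connected Frobenius algebra in a semisimple tensor category form a distributive lattice, then one simple subobject generates the algebra, in the sense that it lies in no proper Frobenius subalgebra. No unitary or pivotal structure is needed, and the characteristic is arbitrary. Without semisimplicity we give a counterexample, and we prove a corrected statement for division algebras, with a local subobject as generator. This answers a question of Ghosh and Palcoux. As an application, we realize Hopf subalgebras as stabilizers of vectors in indecomposable projective modules.
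\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. Its group algebra is a Frobenius algebra in the category of $G$-graded vector spaces, and its subalgebras in this category correspond to the subgroups of $G$. The functions on $G$ form a Frobenius algebra in the category of representations, with the opposite lattice of subalgebras. An irreducible finite index subfactor also gives such an algebra, whose Q-subsystems are the intermediate subfactors. So Frobenius algebras in tensor categories are a common framework for these lattices, and one can ask which theorems on subgroup lattices hold in it.

A classical one relates distributivity to generation by a single element:

\begin{theorem}[Ore \cite{or}, Theorem 7] \label{ore}
If an interval $[H,G]$ in the subgroup lattice of a finite group is distributive, then $G$ is generated by $H$ and one more element.
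\end{theorem}

Palcoux \cite[Theorem 1.2]{pa} extended it to irreducible subfactor planar algebras, that is, to connected Q-systems in unitary tensor categories. His proof relies on the positivity of the coproduct, due to Liu \cite{li}. Ghosh and Palcoux \cite{gp} then began the study of Frobenius subalgebra lattices in general tensor categories; see \cite{agp} for recent finiteness results. The extension of Ore's theorem to this framework is among their open problems. We solve it positively in the semisimple case, over any algebraically closed field:

\begin{theorem} \label{ssintro}
Let $A$ be a connected Frobenius algebra in a semisimple tensor category. If its Frobenius subalgebras form a distributive lattice, then some simple subobject of $A$ lies in no proper Frobenius subalgebra.
\end{theorem}

Two changes are needed beyond the semisimple case. Simple objects must be replaced by \emph{local} ones, those with a unique maximal subobject. Connected algebras must be replaced by \emph{division algebras}, those with no nontrivial one-sided ideal. Section \ref{counter} shows that neither change can be avoided.

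\begin{theorem} \label{finintro}
Let $A$ be a Frobenius division algebra in a finite tensor category. If its lattice of subalgebras is distributive, then $A$ is generated by a local subobject.
\end{theorem}

Both results follow from Theorem \ref{main}, which holds in any tensor category and under a weaker condition on the lattice. Its proof uses two ideas of \cite{pa}: the descent along a chain of subalgebras, one coatom at a time \cite[Theorem 5.9]{pa}, and the choice of a vector outside finitely many subspaces \cite[Proposition 5.1]{pa}. Positivity is replaced by the nonvanishing of a product of idempotents. The non-semisimple case has a new feature, namely subalgebras on which the Frobenius form vanishes. They have no associated idempotent, and we treat all of them at once at the start of the descent.

Here is an application. For complex group algebras it is the dual Ore theorem \cite[Theorem 1.3]{pa}.

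\begin{theorem} \label{hopfintro}
Let $K \subseteq H$ be finite dimensional unimodular Hopf algebras. Assume that the intermediate Hopf subalgebras form a distributive lattice. Then there is a vector $v$ in an indecomposable projective $H$-module such that $K$ is the largest Hopf subalgebra fixing $v$.
\end{theorem}

\noindent The intermediate Hopf subalgebras are not assumed to be unimodular. We also bound the number of generators in terms of the lattice, and we extend the Euler totient criterion of \cite{pa2}. The appendix checks that subalgebras of a division algebra in a finite tensor category are division algebras.

\section{Basics on lattices}

All our lattices have finite length, so they have a minimum $\hat 0$, a maximum $\hat 1$ and arbitrary meets. The empty meet is $\hat 1$. A \emph{coatom} is a maximal element among those different from $\hat 1$. Every element other than $\hat 1$ lies below a coatom. If $t$ is the meet of all the coatoms, then $[t,\hat 1]$ is the \emph{top interval}. As in \cite{pa}, the lattice is \emph{top Boolean} when this interval is Boolean. We refer to \cite{sta} for background.

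\begin{definition} \label{indep}
A lattice is \emph{top independent} if it has finitely many coatoms, and none of them lies above the meet of the others. It is \emph{bottom independent} if the opposite lattice is top independent.
\end{definition}

\begin{lemma} \label{dist}
A distributive or top Boolean lattice is top independent. A distributive lattice is also bottom independent.
\end{lemma}
\begin{proof}
In both cases the top interval is distributive, and it contains every coatom. For distinct coatoms $m,m_1,\dots,m_r$ we get
$$m \vee \bigwedge_j m_j = \bigwedge_j (m \vee m_j) = \hat 1,$$
so $\bigwedge_j m_j \not\le m$. The successive meets of a sequence of distinct coatoms are therefore strictly decreasing, and the number of coatoms is at most the length. This proves the first assertion. The second follows because distributivity is self-dual.
\end{proof}

\section{Frobenius algebras and basic results}

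Let $\Bbbk$ be an algebraically closed field. A \emph{tensor category} $\C$ is a locally finite $\Bbbk$-linear abelian rigid monoidal category with simple unit $\one$, see \cite{egno}. Its tensor product is exact in each variable. Let $X^*$ be the left dual of $X$, so that
$$\Hom(Y \otimes X,\one) \simeq \Hom(Y,X^*).$$
Duality is an exact contravariant equivalence, so it preserves the length $\ell(X)$.

Let $A$ be a nonzero algebra in $\C$, with multiplication $m$. We identify $\one$ with the image of the unit. Subalgebras contain $\one$. For subobjects $U,V \subseteq A$, let $UV$ be the image of $U \otimes V$ under $m$. This product is associative, distributes over sums and has $\one$ as unit. A subobject $I$ is a \emph{right ideal} if $IA \subseteq I$, and a \emph{left ideal} if $AI \subseteq I$.

\begin{definition}
The algebra $A$ is \emph{connected} if $\Hom(\one,A)=\Bbbk$. It is a \emph{division algebra} if $0$ and $A$ are its only left ideals and its only right ideals. A morphism $\varepsilon: A \to \one$ is a \emph{Frobenius form} if the morphism $\phi: A \to A^*$ corresponding to $\varepsilon \circ m$ is invertible. Then $(A,\varepsilon)$ is a \emph{Frobenius algebra}. A \emph{Frobenius subalgebra} is a subalgebra on which $\varepsilon$ restricts to a Frobenius form.
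\end{definition}

\begin{lemma} \label{form}
On a division algebra $A$, every nonzero morphism $\varepsilon: A \to \one$ is a Frobenius form.
\end{lemma}
\begin{proof}
The kernel of $\phi$ is the largest subobject $V$ with $\varepsilon(VA)=0$. It is a right ideal different from $A$, so it is zero. Since $\ell(A)=\ell(A^*)$, the morphism $\phi$ is invertible.
\end{proof}

The next lemma takes the place of positivity.

\begin{lemma} \label{key}
Let $M$ and $B$ be subalgebras of $A$, with $M$ a division algebra. If a nonzero subobject $Z \subseteq M$ satisfies $ZB \subseteq Z$, then $B \subseteq M$.
\end{lemma}
\begin{proof}
The subobject $MZ$ is a nonzero left ideal of $M$, so $MZ=M$. Hence
$$B \subseteq MB = MZB \subseteq MZ = M. \qedhere$$
\end{proof}

Now let $(A,\varepsilon)$ be a Frobenius algebra. For a subobject $U \subseteq A$, let $U^\perp$ be the kernel of $A \xrightarrow{\phi} A^* \to U^*$. It is the largest subobject $V$ with $\varepsilon(VU)=0$. Since $\phi$ is invertible,
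\begin{equation} \label{perp}
U^\perp \simeq (A/U)^* \qquad \text{and} \qquad \ell(U^\perp)=\ell(A)-\ell(U).
\end{equation}
We call a subalgebra $M$ \emph{isotropic} if $\varepsilon(M)=0$.

\begin{lemma} \label{split}
Let $M$ be a division subalgebra of $A$ which is not isotropic. Then $A=M \oplus M^\perp$, and the projection $q_M$ onto $M^\perp$ with kernel $M$ is a morphism of right $M$-modules.
\end{lemma}
\begin{proof}
We have $\varepsilon((M^\perp M)M)=\varepsilon(M^\perp M)=0$, so $M^\perp M \subseteq M^\perp$. Thus $M$ and $M^\perp$ are right $M$-submodules of $A$, and $M \cap M^\perp$ is a right ideal of $M$. This ideal is not $M$, because $\varepsilon(MM) \neq 0$. So it is zero, and $M \oplus M^\perp=A$ by \eqref{perp}.
\end{proof}

\begin{lemma} \label{ssdiv}
A connected Frobenius algebra $A$ which is semisimple as an object is a division algebra.
\end{lemma}
\begin{proof}
Let $I$ be a nonzero one-sided ideal, and suppose that $\varepsilon(I)=0$. If $I$ is a right ideal, then $I \subseteq A^\perp$. If it is a left ideal, then $I^\perp=A$. Both contradict \eqref{perp}. So $\one$ is a quotient of $I$, and by semisimplicity it embeds into $I$. As $A$ is connected, the image of this embedding is the unit subobject. Hence $I=A$.
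\end{proof}

The last lemma does not involve the multiplication.

\begin{lemma} \label{local}
Let $N_1,\dots,N_r$ be subobjects of an object $A$, with $r \ge 1$. If the quotients $A/N_i$ have a common composition factor, then some local subobject of $A$ is contained in no $N_i$.
\end{lemma}
\begin{proof}
A locally finite abelian category is equivalent to the category of finite dimensional comodules over a coalgebra \cite[Theorem 1.9.15]{egno}. The coefficients of the comodule $A$ span a finite dimensional subcoalgebra. If $R$ is the dual algebra, then $A$ is a finite dimensional $R$-module whose submodules are the subobjects of $A$.

Let $X$ be the common composition factor, and let $e \in R$ be a primitive idempotent with $eX \neq 0$. Then $e(A/N_i) \neq 0$, so $eN_i$ is a proper subspace of $eA$. The field is infinite, so there is $v \in eA$ outside all the $eN_i$. As $v=ev$, it lies in no $N_i$. The submodule $Rv$ is a nonzero quotient of the indecomposable projective module $Re$, so it is local.
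\end{proof}

\section{Ore's theorem on tensor categories}

We begin with a statement involving no lattice. It puts no restriction on the isotropic subalgebras, which may even be infinite in number.

\begin{proposition} \label{descent}
Let $(A,\varepsilon)$ be a Frobenius algebra in a tensor category. Let $\mathcal I$ be a set of isotropic subalgebras, with sum $\Sigma$ and intersection $B_0$ (so $\Sigma=0$ and $B_0=A$ if $\mathcal I$ is empty). Let $M_1,\dots,M_n$ be non-isotropic division subalgebras, and put $B_i=B_{i-1} \cap M_i$. Assume that
$$B_{i-1} \not\subseteq M_i \qquad (1 \le i \le n).$$
Then $A/\Sigma, A/M_1,\dots,A/M_n$ have a common composition factor.
\end{proposition}
\begin{proof}
For $M \in \mathcal I$ we have $B_0M \subseteq M \subseteq \ker \varepsilon$. So $\varepsilon(B_0\Sigma)=0$, that is,
$$B_0 \subseteq \Sigma^\perp.$$
Let $q_i=q_{M_i}$ be the projection of Lemma \ref{split}, and define
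$$Z_0=B_0, \qquad Z_i=q_i(Z_{i-1}) \subseteq M_i^\perp \quad (1 \le i \le n).$$
We show by induction that $Z_i \neq 0$ and $Z_iB_i \subseteq Z_i$. This is clear for $i=0$. Assume it for $i-1$. If $Z_i=0$, then $Z_{i-1} \subseteq \ker q_i=M_i$. Lemma \ref{key} then gives $B_{i-1} \subseteq M_i$, against the hypothesis. So $Z_i \neq 0$. Next, $q_i$ is right $M_i$-linear and $B_i$ lies in both $M_i$ and $B_{i-1}$, so
$$Z_iB_i=q_i(Z_{i-1}B_i) \subseteq q_i(Z_{i-1})=Z_i.$$

Let $Y$ be a simple quotient of $Z_n$. Each $Z_i$ maps onto $Z_n$, so $Y$ is a quotient of every $Z_i$. It is therefore a composition factor of $\Sigma^\perp$ and of every $M_i^\perp$. Write $Y \simeq X^*$ with $X$ simple. By \eqref{perp}, $X$ is a composition factor of $A/\Sigma$ and of every $A/M_i$.
\end{proof}

\begin{theorem} \label{main}
Let $A$ be a Frobenius algebra in a tensor category. Let $\LL$ be a set of subalgebras, with $A \in \LL$, which is a top independent lattice under inclusion. Assume that its coatoms are division algebras. Then some local subobject of $A$ lies in no member of $\LL$ other than $A$.
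\end{theorem}
\begin{proof}
Let $\mathcal I$ be the set of isotropic coatoms, and let $M_1,\dots,M_n$ be the other coatoms, in any order. We use the notation of Proposition \ref{descent}. Let $C_i$ be the meet in $\LL$ of all the coatoms different from $M_i$. Whether or not meets are intersections, $C_i \subseteq B_{i-1}$. By top independence $C_i \not\subseteq M_i$, so $B_{i-1} \not\subseteq M_i$.

Proposition \ref{descent} and Lemma \ref{local} now give a local subobject contained in none of $\Sigma,M_1,\dots,M_n$. It lies in no coatom of $\LL$, hence in no proper member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ssintro}]
Every Frobenius subalgebra of $A$ is connected, so it is a division algebra by Lemma \ref{ssdiv}. By Lemma \ref{dist}, Theorem \ref{main} applies to the lattice of Frobenius subalgebras. A semisimple local object is simple.
\end{proof}

\noindent This proof only uses the semisimplicity of the object $A$.

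\begin{corollary} \label{finite}
Let $A$ be a Frobenius division algebra in a finite tensor category, and let $B$ be a subalgebra. If the lattice $[B,A]$ of intermediate subalgebras is top independent, then $A$ is generated by $B$ and a local subobject.
\end{corollary}
\begin{proof}
All the subalgebras of $A$ are division algebras by Proposition \ref{subdiv}. Apply Theorem \ref{main} to $\LL=[B,A]$.
\end{proof}

\noindent Theorem \ref{finintro} is the case $B=\one$, by Lemma \ref{dist}. For an arbitrary lattice we obtain the following extension of \cite[Corollary 5.10]{pa}.

\begin{corollary} \label{bound}
Let $A$ be a division algebra in a finite tensor category, and let
$$\one=A_0 \subset A_1 \subset \dots \subset A_r=A$$
be a chain of subalgebras. Assume that $\Hom(A_j,\one) \neq 0$ and that $[A_{j-1},A_j]$ is top independent, for $1 \le j \le r$. Then $A$ is generated by $r$ local subobjects. In a fusion category the first assumption is automatic, and these subobjects are simple.
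\end{corollary}
\begin{proof}
By Proposition \ref{subdiv} and Lemma \ref{form}, each $A_j$ is a division algebra with a Frobenius form. Apply Corollary \ref{finite} to each interval. In a fusion category, $\one$ is a direct summand of $A_j$.
\end{proof}

The Euler totient criterion of \cite{pa2} extends as well, with the Grothendieck group in place of the index.

\begin{proposition} \label{totient}
Let $\LL$ be a finite set of subalgebras of an algebra $A$, containing $A$ and closed under intersection. Let $\mu$ be its M\"obius function. If
$$\varphi=\sum_{B \in \LL}\mu(B,A)[B]$$
is nonzero in the Grothendieck group, then some local subobject of $A$ lies in no proper member of $\LL$.
\end{proposition}
\begin{proof}
We can assume that $\LL \neq \{A\}$. Let $X$ be a simple object with a nonzero coefficient in $\varphi$. By Lemma \ref{local}, it is enough to show that $X$ occurs in $A/M$ for every coatom $M$. Suppose that it does not occur for some $M$. As $B/(B \cap M)$ embeds into $A/M$, we have $[B:X]=[B \cap M:X]$ for all $B \in \LL$. So the coefficient of $X$ in $\varphi$ is
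$$\sum_{C \in \LL,\ C \subseteq M}[C:X]\sum_{B \cap M=C}\mu(B,A).$$
Each inner sum vanishes by Weisner's theorem \cite[Corollary 3.9.3]{sta}, applied to the lattice $[C,A]$ and its element $M \neq A$. This is a contradiction.
\end{proof}

\section{Counterexamples} \label{counter}

First, ``local'' cannot be replaced by ``simple'' in Theorem \ref{finintro}. Let $\Bbbk$ have characteristic $p$, and let $A$ be the algebra of functions on $G=\mathbb Z/p$, in the category of representations of $G$. It is a division algebra because $G$ acts transitively, and the sum of the values is a Frobenius form. Its only subalgebras are $\one$ and $A$, but its only simple subobject is $\one$.

Next, ``division'' cannot be replaced by ``connected''. In particular, Theorem \ref{ssintro} fails without semisimplicity, even if local generators are allowed.

\begin{theorem} \label{cex}
Let $\operatorname{char}\Bbbk \neq 2$. There is a connected Frobenius algebra $A$ in a finite tensor category such that its Frobenius subalgebras form the Boolean lattice of rank $2$, and every local subobject of $A$ lies in a proper Frobenius subalgebra.
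\end{theorem}
\begin{proof}
Let $\C$ be the category of finite dimensional $(\mathbb Z/2 \times \mathbb Z/5)$-graded vector spaces with an operator $\partial$ of degree $(1,0)$ such that $\partial^2=0$. Write $|v|$ for the first component of the degree, and put
$$\partial(v \otimes w)=\partial v \otimes w+(-1)^{|v|}v \otimes \partial w.$$
This is a finite tensor category: it consists of the $\mathbb Z/5$-graded modules over Sweedler's Hopf algebra.

Let $E$ be the graded algebra with basis $1,y,s_1,t_1,s_2,t_2$, where
$$\deg y=(1,0), \qquad \deg s_i=(0,i), \qquad \deg t_i=(1,-i),$$
where $s_it_i=t_is_i=y$, and where all other products of two basis vectors different from $1$ are zero. It is associative, since any product of three such vectors vanishes. Let $A=E \oplus xE$, with $\deg x=(1,0)$, $x^2=0$ and $ex=(-1)^{|e|}xe$ for homogeneous $e \in E$. The operator $\partial(e+xe')=e'$ is an odd derivation, so $A$ is an algebra in $\C$.

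Let $\varepsilon$ be the coefficient of $xy$. It has degree $(0,0)$ and $\varepsilon\partial=0$, so it is a morphism to $\one$. It is a Frobenius form, because the associated pairing matches the basis vectors, up to signs, as follows:
$$1 \leftrightarrow xy, \qquad y \leftrightarrow x, \qquad s_i \leftrightarrow xt_i, \qquad t_i \leftrightarrow xs_i.$$
The component of degree $(0,0)$ is spanned by $1$ and $xy$, and $\partial(xy)=y \neq 0$. So $A$ is connected.

Let $B$ be a Frobenius subalgebra. The pairing is nondegenerate on its component of degree $(0,0)$, and on its component of degree $(1,0)$. The first contains $1$ and $\varepsilon(1)=0$, so it also contains $xy$. Then $y=\partial(xy) \in B$. The second is a subspace of $\Bbbk x \oplus \Bbbk y$ containing $y$, and $y^2=0$, so it also contains $x$.

As $B$ is stable under $\partial$ and contains $x$, we get $B=E' \oplus xE'$ with $E'=B \cap E$. The six basis vectors of $E$ have distinct degrees, so $E'$ is spanned by some of them, including $1$ and $y$. Any such choice gives a subalgebra, and the pairing is nondegenerate on it if and only if $s_i \in E' \Leftrightarrow t_i \in E'$ for $i=1,2$. Hence there are four Frobenius subalgebras, forming a Boolean lattice.

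The two coatoms are $M_1$ and $M_2$, where $M_i$ is the sum of the components of $A$ with $\mathbb Z/5$-degree in $\{0,i,-i\}$. A local subobject is indecomposable, so it is concentrated in a single $\mathbb Z/5$-degree. It therefore lies in $M_1$ or in $M_2$.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{finintro} holds for division algebras which have no Frobenius form.
\end{remark}

\section{Applications to Hopf algebras}

Let $H$ be a finite dimensional Hopf algebra over $\Bbbk$, with counit $\epsilon$. It is an algebra in the finite tensor category of right $H$-comodules. Its subobjects are the right coideals, and its subalgebras are the right coideal subalgebras. By a theorem of Skryabin \cite[Theorem 6.1]{sk}, a right coideal subalgebra has no nontrivial left or right ideal which is a right coideal. In our terms, it is a division algebra.

\begin{corollary} \label{coideal}
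Let $[B,A]$ be a top independent interval of right coideal subalgebras of $H$.
\begin{itemize}
\item[(1)] If $A=H$, then $A$ is generated by $B$ and a local right coideal.
\item[(2)] If $H$ is cosemisimple, then $A$ is generated by $B$ and a simple right coideal.
\end{itemize}
\end{corollary}
\begin{proof}
In case (1), a nonzero integral of $H^*$ on the appropriate side is a comodule map $H \to \Bbbk$. In case (2), $\Bbbk$ is a direct summand of the comodule $A$. So $A$ has a Frobenius form by Lemma \ref{form}, and Theorem \ref{main} applies to $[B,A]$.
\end{proof}

We turn to the dual statement. A Hopf subalgebra $L$ \emph{fixes} a vector $v$ of a left $H$-module if $lv=\epsilon(l)v$ for all $l \in L$. Put $L^+=L \cap \ker\epsilon$ and
$$A_L=\{f \in H^* \mid f(lh)=\epsilon(l)f(h) \text{ for all } l \in L,\ h \in H\}=(H/L^+H)^*.$$
This is a right coideal subalgebra of $H^*$. So it is a division algebra in the category of left $H$-modules, for the action $(h \cdot f)(h')=f(h'h)$. We use the Nichols--Zoeller theorem \cite{nz}, which says that $H$ is a free left $L$-module.

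\begin{lemma} \label{galois}
For Hopf subalgebras $L$ and $L'$, we have $A_L \subseteq A_{L'}$ if and only if $L' \subseteq L$.
\end{lemma}
\begin{proof}
One direction is clear. For the other, let $L''$ be the algebra generated by $L$ and $L'$. It is a Hopf subalgebra, and $A_{L''}=A_L \cap A_{L'}=A_L$. By freeness, $\dim A_L=\dim H/\dim L$, and similarly for $L''$. So $L''=L$.
\end{proof}

\begin{lemma} \label{unimod}
If $H$ and its Hopf subalgebra $K$ are unimodular, then $A_K$ has a Frobenius form.
\end{lemma}
\begin{proof}
Let $\Lambda_H$ and $\Lambda_K$ be nonzero two-sided integrals. On the left $K$-module $K$, multiplication by $\Lambda_K$ has kernel $K^+$, and its image is the space of fixed vectors. By freeness, left multiplication by $\Lambda_K$ on $H$ has kernel $K^+H$, and its image is the space of vectors fixed by $K$. So $\Lambda_H=\Lambda_Kt$ for some $t \notin K^+H$.

For $h \in H$ we have $\Lambda_K(th-\epsilon(h)t)=0$, so $th-\epsilon(h)t \in K^+H$. Hence $f \mapsto f(t)$ is a nonzero $H$-linear map $A_K \to \Bbbk$. Lemma \ref{form} concludes.
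\end{proof}

\begin{theorem} \label{hopf}
Let $H$ and its Hopf subalgebra $K$ be unimodular. Assume that the lattice $[K,H]$ of intermediate Hopf subalgebras is bottom independent. Then there is a vector $v$ in an indecomposable projective $H$-module such that $K$ is the largest Hopf subalgebra fixing $v$.
\end{theorem}
\begin{proof}
By Lemma \ref{galois}, the set $\LL=\{A_L \mid K \subseteq L \subseteq H\}$ is a top independent lattice with maximum $A_K$. By Lemma \ref{unimod} and Theorem \ref{main}, there is a local submodule $U \subseteq A_K$ which lies in no $A_L$ with $L \supsetneq K$.

Let $\pi: Q \to U$ be a projective cover. As $U$ is local, $Q$ is indecomposable. Its dual $Q^*$ is also indecomposable and projective \cite[Proposition 6.1.3]{egno}. Define $v \in Q^*$ by $v(w)=\pi(w)(1)$. Then $\pi(w)(h)=v(hw)$ for all $h \in H$. So $U \subseteq A_L$ if and only if $v(lw)=\epsilon(l)v(w)$ for all $l \in L$ and $w \in Q$. Since the antipode maps $L$ onto $L$, this means that $L$ fixes $v$.

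Thus $K$ fixes $v$, and no strictly larger Hopf subalgebra does. If a Hopf subalgebra $L$ fixes $v$, then so does the one generated by $K$ and $L$. Hence $L \subseteq K$.
\end{proof}

\noindent Theorem \ref{hopfintro} follows by Lemma \ref{dist}. If $H$ is semisimple, then all its Hopf subalgebras are semisimple, hence unimodular, and $v$ lies in a simple module.

\section{Appendix}

The following categorical form of Skryabin's theorem was used in Corollaries \ref{finite} and \ref{bound}. It is a direct consequence of a theorem of Coulembier, Stroi\'nski and Tubbenhauer \cite{cst}: if an algebra $B$ in a finite tensor category $\C$ has no nonzero nilpotent ideal, then the category $\C_B$ of right $B$-modules is an exact module category.

We also use two facts from \cite[Section 7.6]{egno}. An additive module functor from an exact module category is exact. In an indecomposable exact module category, for any simple objects $S$ and $S'$ there is $X \in \C$ such that $S'$ is a subquotient of $X \otimes S$.

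\begin{proposition} \label{subdiv}
In a finite tensor category, every subalgebra $B$ of a division algebra $A$ is a division algebra.
\end{proposition}
\begin{proof}
Let $I$ be a nonzero right ideal of $B$. Then $IA$ is a nonzero right ideal of $A$, so $IA=A$, and $I^rA=A$ for all $r$. In particular, $B$ has no nonzero nilpotent ideal, so $\C_B$ is exact.

By Schur's lemma, $\Hom(\one,A) \simeq \End(A_A)=\Bbbk$. Hence $\End(B_B) \simeq \Hom(\one,B)=\Bbbk$, and the module $B$ is indecomposable. Every right $B$-module is a quotient of some $X \otimes B$, so the module category $\C_B$ is indecomposable too.

The module functor $F=-\otimes_B A: \C_B \to \C_A$ is exact, and $F(B/I)=A/IA=0$. Suppose that $I \neq B$. Then $F$ kills a simple module $S$, so it kills every subquotient of every $X \otimes S$. It therefore kills all simple modules, and $F=0$. This contradicts $F(B)=A$. So $I=B$. The case of left ideals follows by reversing the tensor product.
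\end{proof}

\begin{thebibliography}{99}

\bibitem{agp} T. A. Azzouz, M. Ghosh and S. Palcoux, \emph{Local Ocneanu rigidity for separable algebra objects}, arXiv:2609.10440.

\bibitem{cst} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem{egno} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem{gp} M. Ghosh and S. Palcoux, \emph{Frobenius subalgebra lattices in tensor categories}, arXiv:2502.19876.

\bibitem{li} Z. Liu, \emph{Exchange relation planar algebras of small rank}, Trans. Amer. Math. Soc. 368 (2016), 8303--8348.

\bibitem{nz} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem{or} \O. Ore, \emph{Structures and group theory. II}, Duke Math. J. 4 (1938), 247--269.

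\bibitem{pa} S. Palcoux, \emph{Ore's theorem on subfactor planar algebras}, Quantum Topol. 11 (2020), 525--543.

\bibitem{pa2} S. Palcoux, \emph{Euler totient of subfactor planar algebras}, Proc. Amer. Math. Soc. 146 (2018), 4775--4786.

\bibitem{sk} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. 359 (2007), 2597--2623.

\bibitem{sta} R. P. Stanley, \emph{Enumerative combinatorics. Volume 1}, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
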